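\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{The optimal error term in the multipartite\\ Alon-Boppana-Serre Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\DEF}[1]{{\em #1\/}}
\newcommand{\TT}{\ensuremath{\mathbb T}}
\newcommand{\FF}{\ensuremath{\mathbb F}}
\newcommand{\ZZ}{\ensuremath{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand\l{\lambda}
\newenvironment{proof}%
{\noindent{\bf Proof.}\ }%
{\hfill$\Box$\par\bigskip}%

\begin{document}

\maketitle

\begin{abstract}
The error term in the Alon-Boppana theorem has order $1/\log^2 n$, while known
constructions beat the Ramanujan bound only by a power of $1/n$. We show that in
the multipartite setting the logarithmic error term is the correct one. Suppose
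that a graph of maximum degree $\Delta$ has an equitable partition into classes of
size at least $N$, as every $N$-sheeted cover does, and let $\rho$ be the spectral
radius of its universal cover. Then its second largest eigenvalue is at least
$(1-25/\log_\Delta^2N)\rho$ when $N>\Delta^5$. The proof also settles a conjecture
of Mohar about balls in universal covers. Our main result is the converse: for every
$\Delta\ge6$ there are explicit cyclic covers, with an arbitrarily large number $N$
of sheets, whose second largest eigenvalue is less than
$(1-c/\log_\Delta^2N)\rho$, where $c>0$ is an absolute constant. It follows that the
best factor in the multipartite Serre theorem that is valid for all degree matrices
is $\Delta^{-\Theta(1/\sqrt\eps)}$. The construction uses Drinfeld's theorem and the
scattering matrix of a congruence subgroup of $SL_2(\FF_q[x])$. Its base graph
depends on $N$, and the corresponding question for regular graphs remains open.
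\end{abstract}

\bigskip

{\bf Keywords:}
eigenvalue, Ramanujan graph, universal cover, Eisenstein series.

\medskip

{\bf Math.\,Subj.\,Classification:} 05C50, 11F72

\section{Introduction}

Alon and Boppana (see \cite{Al}) proved that the second largest eigenvalue of a
large $d$-regular graph cannot be much smaller than $2\sqrt{d-1}$, and Serre
\cite{Se} showed the same for a positive proportion of the eigenvalues. The Ramanujan
graphs of Lubotzky, Phillips, and Sarnak \cite{LPS} and of Margulis \cite{Ma} show
that the value $2\sqrt{d-1}$ is best possible. What remains to be understood is how
far below this value a graph of given size can go. The following estimate is due to
Friedman \cite{Fr} and Nilli \cite{Ni}.

\begin{theorem}[Friedman, Nilli]
\label{thm:FN}
There is a constant $C$ such that, for $d\ge3$ and $0<\eps<1$, every $d$-regular
graph of order $n$ has at least $n\,d^{-C/\sqrt\eps}$ eigenvalues that are at least
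$(1-\eps)\,2\sqrt{d-1}$.
\end{theorem}

In particular, the Ramanujan bound can be beaten by at most $O(1/\log^2n)$. Hoory,
Linial, and Wigderson \cite[Section 5]{HLW} asked for the best possible proportion
in this theorem. The known examples are very far from it. For instance, the second
eigenvalue of a random regular graph differs from $2\sqrt{d-1}$ by about
$n^{-2/3}$, see Huang, McKenzie, and Yau \cite{HMY}.

For graphs that are not regular, the degree $d$ is replaced by the degree matrix $D$
of an equitable partition, and $2\sqrt{d-1}$ by the spectral radius $\rho(T_D)$ of
the universal cover (the definitions are in Section \ref{sect:2}). The next result
is contained in Mohar's multipartite theorem \cite{Mo}; see also Greenberg \cite{Gr}
and Cioab\u a \cite{Ci}.

\begin{theorem}[Greenberg, Cioab\u a, Mohar]
\label{thm:GCM}
For every degree matrix $D$ and every $\eps>0$ there is $c=c(D,\eps)>0$ such that
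every graph of order $n$ with degree matrix $D$ has at least $cn$ eigenvalues larger
than $\rho(T_D)-\eps$.
\end{theorem}

Again the main term is optimal. Marcus, Spielman, and Srivastava \cite{MSS} (for
$N=2$) and Hall, Puder, and Sawin \cite{HPS} (for all $N$) proved that every
connected loopless graph has an $N$-sheeted cover whose new eigenvalues are at most
the spectral radius of the universal cover. As for the error term, Mohar
\cite[Conjecture 3.2]{Mo} conjectured that the spectral radius of the $r$-ball in
$T_D$ is $\rho(T_D)-O(r^{-2})$, which is the estimate behind Theorem \ref{thm:FN}.

In this paper we determine the order of the error term, uniformly over all degree
matrices. The role of $n$ is played by the size $N$ of the smallest class of the
partition; for a cover, this is the number of sheets. We prove that among all graphs
of maximum degree at most $\Delta$ whose classes have size at least $N$,
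$$
   \frac{10^{-6}}{\log_\Delta^2N}\ \le\
   \sup\Bigl(1-\frac{\l_2(G)}{\rho(T_D)}\Bigr)\ \le\ \frac{25}{\log_\Delta^2N}
$$
for every $\Delta\ge6$ and all large $N$. Likewise, there are always
$N\Delta^{-5/\sqrt\eps}$ eigenvalues that are at least $(1-\eps)\rho(T_D)$, and the
exponent is optimal up to a constant factor.

The upper bound (Theorem \ref{thm:uniform}) and Mohar's conjecture (Corollary
\ref{cor:Mohar}) follow from a short lemma about trees. The main result is the lower
bound, see Theorem \ref{thm:main} and Corollary \ref{cor:main}. We know of no earlier
family of bounded degree that beats the Ramanujan bound by $N^{-o(1)}$. The degree
matrices of our examples grow with $N$, so we do not answer the question of
\cite{HLW} for regular graphs. The examples do show that no improvement of the order
of the exponent in Theorem \ref{thm:FN} can extend to covers of arbitrary graphs.

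We start from one of Morgenstern's Ramanujan diagrams \cite{Morg}, which is a finite
graph with infinite rays attached, and we cut off the rays. At a suitable set of $N$
of the cut points, the resolvent of the finite graph turns out to be smaller than
that of its universal cover by about $1/\log N$, and this holds as an inequality
between $N\times N$ matrices. At these $N$ vertices we attach trees whose effect falls
between the two thresholds. They raise the spectral radius of the universal cover,
but they create no large eigenvalue in the graph. The Eisenstein series used to compute
the resolvent are classical, see Li \cite{Li}, Nagoshi \cite{Na}, and the recent
account in \cite{APW}. The spectrum of a finite part of a Ramanujan diagram was
studied earlier, for a different purpose, by Papikian \cite{Pa}. The two deep results
that we need, due to Drinfeld and Weil, are stated as Theorems \ref{thm:Drinfeld}
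and~\ref{thm:Weil}.

We write $A(G)$ for the adjacency matrix of $G$ and $\l_1(G)\ge\l_2(G)\ge\cdots$ for
its eigenvalues. The subgraph induced on the vertices at distance at most $r$ from $v$
is the \DEF{$r$-ball} $G_r(v)$. The \DEF{spectral radius} $\rho(G)$ of a locally finite
graph is the supremum of $\langle A(G)F,F\rangle/\|F\|^2$ over all non-zero real
functions $F$ with finite support. For real symmetric matrices, $M\preceq M'$ means
that $M'-M$ is positive semidefinite. The principal submatrix of $M$ on a set $S$ is
denoted by $M_S$.

\section{Degree matrices and thickness}
\label{sect:2}

We use the terminology of \cite{Mo}. A partition $V(G)=U_1\cup\cdots\cup U_t$ is
\DEF{equitable}, with \DEF{degree matrix} $D=[d_{ij}]$, if each vertex of $U_i$ has
exactly $d_{ij}$ neighbors in $U_j$. We always assume that $D$ is irreducible and
non-zero. There is a unique tree $T_D$ with an equitable partition
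$V_1\cup\cdots\cup V_t$ whose degree matrix is $D$, and it is the universal cover of
each component of $G$. The ball $T_{D,r}(s)$ depends, up to isomorphism, only on $r$
and on the class of $s$.

The \DEF{thickness} of the partition is $\min_i|U_i|$. A $d$-regular graph of order $n$
has a partition of thickness $n$ with $D=[d]$. If $G$ is an $N$-sheeted cover of a
connected multigraph $H$, then the fibers form a partition of thickness $N$ with
$D=A(H)$.

Counting closed walks gives the following comparison \cite[Theorem 2.2]{Mo}.

\begin{lemma}[Mohar]
\label{lem:ball}
If $v\in U_i$ and $s\in V_i$, then $\rho(G_r(v))\ge\rho(T_{D,r}(s))$ for every $r\ge0$.
\end{lemma}

Let $n_-(M)$ be the number of negative eigenvalues of a real symmetric matrix $M$. If
$M$ is written in $2\times2$ block form and $M_{11}$ is invertible, then Sylvester's law
of inertia gives
\begin{equation}
   n_-(M)=n_-(M_{11})+n_-(M_{22}-M_{21}M_{11}^{-1}M_{12}).
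\label{eq:inertia}
\end{equation}

\section{The spectral radius of balls in trees}

The factor $\cos\frac{\pi}{r+2}$ in the next lemma occurs in \cite{Fr,Mo} for regular
trees. Jiang \cite{Ji} obtained it for universal covers, with an explicit function of
the degrees in place of $\rho(T)$; see \cite{PS,WZ} for weighted versions. The proof is
the familiar localization argument with a sliding window.

\begin{lemma}
\label{lem:tree}
For every tree $T$ of bounded degree and every $r\ge0$,
$$\sup_{s\in V(T)}\rho(T_r(s))\ \ge\ \rho(T)\cos\frac{\pi}{r+2}.$$
\end{lemma}

\begin{proof}
Let $\rho_r$ be the supremum on the left. Let $(a_j)_{j\in\ZZ}$ be proportional to
$\sin\frac{\pi j}{r+2}$ for $1\le j\le r+1$ and zero otherwise, with $\sum a_j^2=1$. This
is the Perron vector of a path, so $\sum a_ja_{j+1}=\cos\frac{\pi}{r+2}$. Choose a root of
$T$, and let $|v|$ be the distance of $v$ from it. For a finitely supported function $F$
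and $k\in\ZZ$, put $F_k(v)=a_{|v|-k}F(v)$. Then, with $A=A(T)$,
$$
  \sum_k\|F_k\|^2=\|F\|^2\qquad\mbox{and}\qquad
  \sum_k\langle AF_k,F_k\rangle=\langle AF,F\rangle\cos\frac{\pi}{r+2}.
$$
The function $F_k$ is supported on $r+1$ consecutive layers of $T$. Each component of the
forest induced on these layers lies in the $r$-ball around its vertex closest to the root.
Hence $\langle AF_k,F_k\rangle\le\rho_r\|F_k\|^2$, and summing over $k$ proves the lemma.
\end{proof}

In $T_D$ the supremum is attained on some class, and every vertex is within distance $t-1$
of that class. This proves Mohar's conjecture.

\begin{corollary}
\label{cor:Mohar}
If $D$ is a degree matrix of order $t$, then for every $s\in V(T_D)$ and $r\ge t-1$,
$$\rho(T_{D,r}(s))\ \ge\ \rho(T_D)\cos\frac{\pi}{r-t+3}.$$
\end{corollary}

\section{A uniform Alon-Boppana-Serre theorem}

We now insert Lemma \ref{lem:tree} into the interlacing argument of \cite{Mo}.

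\begin{theorem}
\label{thm:uniform}
Let $G$ be a finite graph of maximum degree at most $\Delta$, where $\Delta\ge3$, that has
an equitable partition with degree matrix $D$ and thickness at least $N$.

{\rm (a)} For $0<\eps<1$, more than $N\Delta^{-5/\sqrt\eps}$ eigenvalues of $G$ are at
least $(1-\eps)\rho(T_D)$.

{\rm (b)} If $N>\Delta^5$, then $\l_2(G)\ge(1-25/\log_\Delta^2N)\,\rho(T_D)$.
\end{theorem}

\begin{proof}
(a) Let $r$ be the integer with $r+1<\pi/\sqrt{2\eps}\le r+2$. Then
$\cos\frac{\pi}{r+2}\ge1-\eps$ and $2r+2<5/\sqrt\eps$. By Lemmas \ref{lem:ball} and
\ref{lem:tree}, there is a class $U_i$ such that $\rho(G_r(v))\ge(1-\eps)\rho(T_D)$ for
all $v\in U_i$. A $(2r+1)$-ball has at most $\Delta^{2r+2}$ vertices, so we can greedily
choose at least $N\Delta^{-(2r+2)}$ vertices of $U_i$ at mutual distance at least $2r+2$.
The $r$-balls around them are the components of an induced subgraph, and interlacing gives
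the claim.

(b) Apply (a) with $\eps=25/\log_\Delta^2N$.
\end{proof}

\section{Truncated Ramanujan diagrams}

From now on, $q$ is a power of $2$. Let $K=\FF_q((1/x))$ and ${\cal O}=\FF_q[[1/x]]$. The
Bruhat-Tits tree $\TT$ is the $(q+1)$-regular tree with vertex set
$GL_2(K)/K^*GL_2({\cal O})$. Let $v_j$ be the coset of ${\rm diag}(x^j,1)$, and let
$\Gamma=SL_2(\FF_q[x])$. The following facts are in \cite[Section II.1.6]{Trees}. They are
stated there for $GL_2(\FF_q[x])$, which equals $\FF_q^*\,\Gamma$ since $q$ is even.
\begin{itemize}
\item[\bf (T1)] The ray $v_0v_1v_2\dots$ is a fundamental domain for $\Gamma$. We say that
the vertices in the orbit of $v_j$ have \DEF{level} $j$. All neighbors of a vertex of level
$0$ have level $1$. A vertex of level $j\ge1$ has one neighbor of level $j+1$ and $q$
neighbors of level $j-1$.
\item[\bf (T2)] The stabilizer of $v_0$ is $\Gamma_0=SL_2(\FF_q)$. For $j\ge1$, the stabilizer
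$\Gamma_j$ of $v_j$ consists of the upper triangular matrices in $\Gamma$ whose upper right
entry has degree at most $j$.
\end{itemize}

Fix a monic irreducible polynomial $f\in\FF_q[x]$ of degree $m\ge7$. Put $Q=q^m$ and identify
$\FF_q[x]/(f)$ with $\FF_Q$. Let $\Gamma(f)$ be the kernel of the surjection
$\Gamma\to SL_2(\FF_Q)$. Let $\TT_{<m}$ be the forest induced on the vertices of level less
than $m$, and define
$$X=\Gamma(f)\backslash\TT_{<m}.$$
For $j+1<m$, the matrices in $\Gamma_j\Gamma_{j+1}$ have entries of degree less than $m$, so
the identity is the only one in $\Gamma(f)$. Thus $\Gamma(f)$ acts freely on $\TT_{<m}$, and $X$
has no multiple edges. The graph $X$ is finite and bipartite, and $SL_2(\FF_Q)$ acts on it,
transitively on each level.

Let $\Omega$ be the set of non-zero row vectors in $\FF_Q^2$, taken modulo $\FF_q^*$. For
$j\ge m-1$, the image of $\Gamma_j$ in $SL_2(\FF_Q)$ is the stabilizer of $(0,1)\in\Omega$.
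Hence the vertices of level $j$ in $\Gamma(f)\backslash\TT$ are labeled bijectively by $\Omega$,
where $\gamma v_j$ gets the label $(0,1)\gamma^{-1}$. In other words,
$\Gamma(f)\backslash\TT$ is obtained from $X$ by attaching a ray at each vertex of level $m-1$.
In particular, $X$ is connected. We call the vertices of level $m-1$ in $X$ the \DEF{cusps}
and identify them with their labels. They have degree $q$, and all other vertices of $X$ have
degree $q+1$.

A $\Gamma(f)$-invariant eigenfunction on $\TT$ that vanishes on all the rays is a cusp form.
Therefore the Ramanujan-Petersson conjecture for $GL_2$ over function fields, proved in
\cite{Dr}, has the following consequence; see also \cite{Morg}.

\begin{theorem}[Drinfeld]
\label{thm:Drinfeld}
Let $F\ne0$ be a $\Gamma(f)$-invariant function on $V(\TT)$ that vanishes on all vertices of
level at least $m-1$. If $A(\TT)F=\l F$, then $|\l|\le2\sqrt q$.
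\end{theorem}

For a character $\chi$ of $\FF_Q^*$, let $L(w,\chi)=\sum_c\chi(c)w^{\deg c}$, where $c$ runs
over the monic polynomials not divisible by $f$. The Riemann hypothesis for curves gives the
next statement; see \cite[Chapters 4 and 9]{Ro}.

\begin{theorem}[Weil]
\label{thm:Weil}
If $\chi\ne1$ is trivial on $\FF_q^*$, then
$L(w,\chi)=(1-w)\prod_{i=1}^{m-2}(1-\alpha_iw)$, where $|\alpha_i|=\sqrt q$ for every $i$.
\end{theorem}

\section{The resolvent at the cusps}

Let $R(\l)=\bigl((\l I-A(X))^{-1}\bigr)_\Omega$. Throughout this section we write
$$\l=\sqrt q\,(z+z^{-1}),\qquad w=z^2/q,\qquad 0<z<1.$$
For comparison, the resolvent at the root of the infinite $q$-ary tree equals $z/\sqrt q$, which
tends to $1/\sqrt q$ as $\l\to2\sqrt q$. Our aim is to show that $R(\l)$ is noticeably smaller
on the set of cusps
$$S=\{(0,d)\mid d\in\FF_Q^*\}/\FF_q^*\ \subset\ \Omega.$$

Let $\phi$ be the Euler function of $\FF_q[x]$, and let $\nu(c)=\phi(cf)/\phi(f)$. For
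$\xi\in\FF_Q$ and $a,b\in\Omega$, define
\begin{equation}
  W(\xi)=\sum_{c\ne0,\ c\equiv\xi\ ({\rm mod}\ f)}\nu(c)\,w^{\deg c},\qquad
  \Phi_{ab}=q^{1-m}\,\frac{1-w}{1-qw}\,W(\det(a,b)).
\label{eq:Phi}
\end{equation}
Since $\nu(c)\le q^{\deg c}$, the series converges for $z<q^{-1/2}$. It does not change when
$\xi$ is multiplied by an element of $\FF_q^*$, so $\Phi$ is a well-defined real symmetric
matrix, the \DEF{scattering matrix}. We shall see that its entries are rational functions of
$z$, and we use these to define $\Phi$ for larger $z$. Put $\Psi=z^{2m}\Phi$.

\begin{lemma}
\label{lem:scattering}
The matrix $\Psi$ is a rational function of $z$, and the all-ones vector ${\bf 1}$ is one of its
eigenvectors.

{\rm (a)} For $0<z<1$, the restriction of $\Psi$ to ${\bf 1}^\perp$ has no pole and has norm less
than $1$.

{\rm (b)} If $z<1$ is close enough to $1$, then every eigenvalue $\psi$ of $\Psi$ satisfies
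$z^{14m}\le|\psi|<1$, and $\Psi_S\preceq0$.
\end{lemma}

\begin{proof}
For a complex number $\beta$ with $|\beta|\le q^{-1/2}$, let
$B_\beta=|z^2-\beta|/|1-\bar\beta z^2|$. Then $B_\beta<1$ for $0<z<1$. At $z=1$ we have
$B_\beta=1$, and the logarithmic derivative is
$2(1-|\beta|^2)/|1-\beta|^2\le2(\sqrt2+1)/(\sqrt2-1)<12$. Hence
\begin{equation}
   z^{12}\le B_\beta<1\qquad\mbox{for $z<1$ close to $1$.}
\label{eq:Blaschke}
\end{equation}

The space of complex functions on $\Omega$ is the orthogonal sum, over the characters $\chi$ of
$\FF_Q^*/\FF_q^*$, of the spaces ${\cal V}_\chi=\{F\mid F(\xi a)=\chi(\xi)F(a)\}$. Let
$a_0,\dots,a_Q$ represent the one-dimensional subspaces of $\FF_Q^2$. A function
$F\in{\cal V}_\chi$ is determined by the values $F(a_i)$, and $\|F\|^2=|S|\sum_i|F(a_i)|^2$.
The sum of $\phi$ over the monic divisors of $c$ is $q^{\deg c}$, and therefore
$$
  W_\chi:=\sum_{\xi\in\FF_Q^*/\FF_q^*}\chi(\xi)W(\xi)
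  =\sum_{c\ {\rm monic},\ f\nmid c}\chi(c)\phi(c)w^{\deg c}=\frac{L(qw,\chi)}{L(w,\chi)}.
$$

Suppose first that $\chi\ne1$, and put $\chi(0)=0$. For $F\in{\cal V}_\chi$ we have
$$
  \sum_{b\in\Omega}W(\det(a,b))F(b)=W_\chi\sum_{i=0}^Q\bar\chi(\det(a,a_i))F(a_i).
$$
So $\Phi$ maps ${\cal V}_\chi$ into ${\cal V}_{\bar\chi}$. The rows of the matrix
$[\bar\chi(\det(a_h,a_i))]_{h,i}$ have squared norm $Q$. They are orthogonal, because for
$h\ne h'$ the ratio $\det(a_{h'},a_i)/\det(a_h,a_i)$ takes each value in $\FF_Q^*$ once as $i$
runs over the other indices. By Theorem \ref{thm:Weil}, $\Phi$ multiplies the norm of every
vector in ${\cal V}_\chi$ by
\begin{equation}
  q^{1-m}\,\frac{1-w}{1-qw}\,\sqrt Q\,|W_\chi|
  =q^{1-m/2}\prod_{i=1}^{m-2}\frac{|1-\alpha_iz^2|}{|1-\alpha_iz^2/q|}
  =\prod_{i=1}^{m-2}B_{1/\alpha_i}.
\label{eq:chi}
\end{equation}

Now let $\chi=1$. We have $L(w,1)=(1-w^m)/(1-qw)$, and $\nu(f^ec)=Q^e\phi(c)$ if $f\nmid c$.
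Thus
$$
  W_1=\frac{1-qw}{1-q^2w}\cdot\frac{1-Qw^m}{1-w^m},\qquad
  W(0)=(q-1)\,W_1\,\frac{Qw^m}{1-Qw^m}.
$$
In the coordinates $F(a_i)$, the matrix $[W(\det(a,b))]$ acts on ${\cal V}_1$ as the matrix of
order $Q+1$ with off-diagonal entries $W_1$ and diagonal entries $\frac{Q-1}{q-1}W(0)$. Its
eigenvalue on the constants is $W_1Q(1-w^m)/(1-Qw^m)$, and its eigenvalue on the vectors with sum
zero is $W_1(Q^2w^m-1)/(1-Qw^m)$. Consequently, $\Phi$ acts on ${\cal V}_1\cap{\bf 1}^\perp$ as
the scalar
\begin{equation}
  -q^{1-m}\,\frac{1-w}{1-w^m}\cdot\frac{1-(q^2w)^m}{1-q^2w}
  =-\prod_{\zeta^m=1,\ \zeta\ne1}B_{\zeta/q},
\label{eq:Steinberg}
\end{equation}
and on ${\bf 1}$ as the scalar
\begin{equation}
  q\,\frac{1-w}{1-q^2w},\qquad\mbox{which equals $-1/B_{1/q}$ for $z>q^{-1/2}$.}
\label{eq:constant}
\end{equation}

These formulas show that $\Phi$ is rational. Since $\Phi$ maps distinct spaces ${\cal V}_\chi$ to
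orthogonal spaces, the absolute values of its eigenvalues are those of
(\ref{eq:chi})--(\ref{eq:constant}). This proves (a). By (\ref{eq:Blaschke}), they lie between
$z^{12m}$ and $z^{-12}$ for $z$ close to $1$. As $m\ge7$, the first claim of (b) follows.

Finally, $\det(a,b)=0$ for $a,b\in S$, so all entries of $\Psi_S$ are equal. The characteristic
vector of $S$ lies in ${\cal V}_1$, where $\Psi$ is negative definite for $z$ close to $1$. Hence
the common entry is negative, and $\Psi_S\preceq0$.
\end{proof}

The next proof is the standard computation of the constant term of an Eisenstein series. We include
it because we need the exact normalization.

\begin{lemma}
\label{lem:resolvent}
As rational functions of $z$,
$$\sqrt q\,R(\l)=z\bigl(I+(z^{-2}-1)\,\Psi(I+\Psi)^{-1}\bigr).$$
\end{lemma}

\begin{proof}
We may assume that $z$ is small. Let $y=\sqrt q/z$, so that $\l=y+q/y$ and $w=y^{-2}$. For a
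non-zero row vector $u\in K^2$ and $g\in GL_2(K)$, let $h_u(g)=\deg\det g-2\deg(ug)$, where the
degree of a vector is the larger of the degrees of its entries. This is a Busemann function on
$\TT$: every vertex has one neighbor at which $h_u$ is larger by $1$, and $q$ neighbors at which it is
smaller by $1$. Hence $y^{h_u}$ is an eigenfunction of $A(\TT)$ with eigenvalue $\l$. Moreover,
$h_u(\gamma v)=h_{u\gamma}(v)$ for $\gamma\in\Gamma$, and
$$h_{(c,d)}(v_j)=j-2\max\{j+\deg c,\ \deg d\}.$$

For a non-zero $a\in\FF_Q^2$, let $E_a=\sum_uy^{h_u}$, where $u$ runs over the pairs of coprime
polynomials with $u\equiv a\pmod f$. We evaluate $E_a$ at a vertex $\gamma v_j$ with $j\ge m-1$ and
label $b=(0,1)\gamma^{-1}$. We have $E_a(\gamma v_j)=E_{a\gamma}(v_j)$, and the first coordinate of
$a\gamma$ is $\det(a,b)$. So we sum over the coprime pairs $(c,d)\equiv a\gamma$.

A pair with $c=0$ has $d\in\FF_q^*$. There is one such pair if $a=b$ in $\Omega$, and none otherwise.
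It contributes $y^j$. For each non-zero $c\equiv\det(a,b)$, the admissible polynomials $d$ form
$\nu(c)$ residue classes modulo $cf$. Each class contains $q^{j+1-m}$ polynomials of degree at most
$j+\deg c$, and $(q-1)q^{j+i-m}$ polynomials of degree $j+\deg c+i$ for each $i\ge1$. Therefore each
class contributes
$$
  y^{-j}w^{\deg c}q^{j+1-m}\Bigl(1+\sum_{i\ge1}(q-1)q^{i-1}w^i\Bigr)
  =y^jz^{2j}\,q^{1-m}\,\frac{1-w}{1-qw}\,w^{\deg c}.
$$
Comparing with (\ref{eq:Phi}), we obtain
\begin{equation}
   E_a(\gamma v_j)=y^j\bigl(\delta_{ab}+z^{2j}\Phi_{ab}\bigr).
\label{eq:Eisenstein}
\end{equation}
The series converges at these vertices, and hence everywhere, since its terms change by a factor
of at most $y$ along an edge. So $E_a$ is a $\Gamma(f)$-invariant eigenfunction with eigenvalue $\l$.

Regard $E_a$ as a function on $X$. Then $(\l I-A(X))E_a$ vanishes outside $\Omega$, and its value at
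a cusp is the value of $E_a$ at the deleted neighbor of level $m$. Using (\ref{eq:Eisenstein}) for
$j=m-1$ and $j=m$, we get
$$y^{m-1}(I+z^{-2}\Psi)=y^m\,R(\l)(I+\Psi),$$
which is the claimed identity.
\end{proof}

\begin{theorem}
\label{thm:core}
{\rm (a)} $\l_2(X)\le2\sqrt q$.

{\rm (b)} As $\l$ decreases to $2\sqrt q$,
$$\sqrt q\,R(\l)_S\ \preceq\ \Bigl(1-\frac1{14m}+o(1)\Bigr)I.$$
\end{theorem}

\begin{proof}
(a) This is also a consequence of \cite{Morg}; we derive it from Theorem \ref{thm:Drinfeld}. Let
$\mu>2\sqrt q$ be an eigenvalue of $X$, and let $P$ be the orthogonal projection onto its eigenspace.
Let $F$ be supported on $\Omega$ and have sum zero. By Lemmas \ref{lem:scattering}(a) and
\ref{lem:resolvent}, $\langle R(\l)F,F\rangle$ has no pole at $\mu$. Its residue there is $\|PF\|^2$, so
$PF=0$. Thus every eigenvector $E$ for $\mu$ is constant on $\Omega$.

For $g\in SL_2(\FF_Q)$, the function $E-E\circ g$ vanishes on $\Omega$. Extended by zero, it satisfies
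the eigenvalue equation on all of $\TT$, so it is zero by Theorem \ref{thm:Drinfeld}. Hence $E$ depends
only on the level. If $\l_2(X)>2\sqrt q$, then some non-zero combination of two such eigenvectors
vanishes on level $0$, and its Rayleigh quotient exceeds $2\sqrt q$. This is impossible, because by (T1)
the vertices of positive level induce a forest of maximum degree at most $q+1$.

(b) Let $z$ be close to $1$ and put $\theta=z^{14m}$. If $\theta\le|\psi|<1$, then
$$
  \frac{\psi-\theta^2}{1-\theta^2}-\frac{\psi}{1+\psi}
  =\frac{\psi^2-\theta^2}{(1-\theta^2)(1+\psi)}\ \ge\ 0.
$$
By Lemma \ref{lem:scattering}(b), this gives
$\Psi(I+\Psi)^{-1}\preceq(\Psi-\theta^2I)/(1-\theta^2)$. We restrict this inequality to $S$ and use
$\Psi_S\preceq0$. Lemma \ref{lem:resolvent} then yields
$$
  \sqrt q\,R(\l)_S\ \preceq\ z\Bigl(1-\frac{(z^{-2}-1)\,z^{28m}}{1-z^{28m}}\Bigr)I.
$$
The scalar on the right tends to $1-\frac{2}{28m}$ as $z\to1$.
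\end{proof}

\section{Graphs far below the Ramanujan bound}

We define rooted trees $Y_0,Y_1,\dots$ as follows. The tree $Y_0$ is the star with $2q+1$ leaves, rooted
at its center. The root of $Y_{i+1}$ is adjacent to $q$ leaves and to the roots of $q/2$ copies of $Y_i$.
Let
$$\ell_i=2^{i+1}(q-1)+2,$$
so that $\ell_0=2q$ and $\ell_{i+1}=2\ell_i-2$.

Assume that $m\ge q$. Then we can fix $k\ge1$ such that $\ell=\ell_k$ satisfies
\begin{equation}
   14m\le\ell<28m.
\label{eq:ell}
\end{equation}
Let $G=G(q,m)$ be the graph obtained from $X$ by taking a copy of $Y_k$ for each cusp in $S$ and identifying
its root with that cusp. This graph is connected and bipartite, and its maximum degree is at most $3q$.

\begin{lemma}
\label{lem:second}
$\l_2(G)\le2\sqrt q$.
\end{lemma}

\begin{proof}
For $\l\ge2\sqrt q$, define
$$\tau_0=\frac{2q+1}{\l},\qquad \tau_{i+1}=\frac q\l+\frac{q/2}{\l-\tau_i}.$$
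By induction, $\tau_i=\sqrt q\,(1+1/\ell_i)$ when $\l=2\sqrt q$, and $\tau_i$ is positive and decreasing
in $\l$. In particular, $\l-\tau_i>0$.

Let $\l$ be slightly larger than $2\sqrt q$ and not an eigenvalue of $X$. In the matrix $\l I-A(G)$ we
eliminate the vertices outside $X$, starting from the leaves. The pivots are $\l$ and $\l-\tau_i$, and they
are positive. By (\ref{eq:inertia}),
$$n_-(\l I-A(G))=n_-(\l I-A(X)-\tau_kJJ^T),$$
where $J$ is the $V(X)\times S$ matrix of the inclusion of $S$. Now apply (\ref{eq:inertia}) to each of the
two diagonal blocks of
$$\left[\begin{matrix}\l I-A(X)&J\\ J^T&\tau_k^{-1}I\end{matrix}\right].$$
This gives
$$n_-(\l I-A(G))=n_-(\l I-A(X))+n_-(\tau_k^{-1}I-R(\l)_S).$$
The first term is at most $1$ by Theorem \ref{thm:core}(a). By (\ref{eq:ell}), we have
$(1+\frac1\ell)(1-\frac1{14m})<1$. So Theorem \ref{thm:core}(b) shows that the second term is zero when $\l$
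is close enough to $2\sqrt q$. Thus $\l_2(G)\le\l$ for all such $\l$.
\end{proof}

\begin{lemma}
\label{lem:cover}
If $m$ is large enough, then the universal cover $T$ of $G$ satisfies
$$\rho(T)>2\sqrt q\,\Bigl(1+\frac1{4\ell(2\ell+1)}\Bigr).$$
\end{lemma}

\begin{proof}
Let $s\in V(\TT)$ be a lift of a cusp in $S$, and let $U$ be the component of $\TT_{<m}$ containing $s$. Then
$U$ is the universal cover of $X$. Hence $T$ contains the tree $T'$ formed by $U$ and one copy of $Y_k$ rooted
at $s$. We construct a test function on $T'$. Let
$$z=\frac{2\ell}{2\ell+1},\qquad \l=\sqrt q\,(z+z^{-1})=\sqrt q\,\Bigl(2+\frac1{2\ell(2\ell+1)}\Bigr).$$

First we define functions $F_i$ on $Y_i$. The function $F_i$ has value $1$ at the root and $1/(2\sqrt q)$ at
the leaves adjacent to the root. On each copy of $Y_i$ in $Y_{i+1}$, the function $F_{i+1}$ equals
$\frac{\ell_i}{(\ell_i-1)\sqrt q}F_i$. By induction, $A(Y_i)F_i$ equals $2\sqrt q\,F_i$ away from the root, and
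it equals $\sqrt q\,(1+1/\ell_i)$ at the root. Since $\ell_i\ge4$, we have $\|F_0\|^2<2$ and
$\|F_{i+1}\|^2\le\frac54+\frac89\|F_i\|^2$. Thus $M=\|F_k\|^2-1$ is at most $11$, and
\begin{equation}
  \langle A(Y_k)F_k,F_k\rangle-\l M
  \ \ge\ \sqrt q\,\Bigl(1+\frac1\ell-\frac{11}{2\ell(2\ell+1)}\Bigr).
\label{eq:Ypart}
\end{equation}

Next, let $p_jq^j$ be the number of vertices of $U$ at distance $j$ from $s$. Then $p_j$ is the probability that
a random non-backtracking walk in $\TT$, which starts at $s$ with a step to level $m-2$, stays below level $m$
for $j$ steps. By (T1), a walk that has made a step down keeps descending until it reaches level $0$. So it can
arrive at level $m$ only by $m$ consecutive steps up from level $0$, and each of the last $m-1$ of these steps
has conditional probability $1/q$. Hence $1-jq^{1-m}\le p_j\le1$.

Let $F$ take the value $(z/\sqrt q)^j$ at the vertices of $U$ at distance $j$ from $s$. Then
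$\|F\|^2\le1/(1-z^2)$ and
$$
  \langle A(U)F,F\rangle=2\sqrt q\sum_{j\ge1}p_jz^{2j-1}
  \ge2\sqrt q\,\Bigl(\frac z{1-z^2}-\frac{q^{1-m}}{(1-z^2)^2}\Bigr).
$$
Since $z^{-1}=1+\frac1{2\ell}$ and $1-z^2\ge1/(2\ell+1)$, it follows that
\begin{equation}
  \langle A(U)F,F\rangle-\l\|F\|^2
  \ \ge\ -\sqrt q\,\Bigl(1+\frac1{2\ell}+2(2\ell+1)^2q^{1-m}\Bigr).
\label{eq:Upart}
\end{equation}

The functions $F$ and $F_k$ agree at $s$. Together they define a square-summable function $F'$ on $T'$ with
$\|F'\|^2=\|F\|^2+M$. Adding (\ref{eq:Ypart}) and (\ref{eq:Upart}), we get
$$
  \langle A(T')F',F'\rangle-\l\|F'\|^2\ \ge\
  \sqrt q\,\Bigl(\frac1{2\ell}-\frac{11}{2\ell(2\ell+1)}-2(2\ell+1)^2q^{1-m}\Bigr).
$$
By (\ref{eq:ell}), this is positive for large $m$. Restricting $F'$ to a large ball shows that $\rho(T)>\l$.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $q$ be a power of\/ $2$, and let $m\equiv1\pmod{2q-2}$ be large enough. Then $G=G(q,m)$ is a connected
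bipartite graph of maximum degree at most $3q$, and it is a cyclic cover of a multigraph with
$N=(q^m-1)/(q-1)$ sheets. If\/ $T$ is its universal cover, then
$$\l_2(G)\ \le\ 2\sqrt q\ <\ \Bigl(1-\frac{1}{10^4\,m^2}\Bigr)\rho(T).$$
\end{theorem}

\begin{proof}
The inequalities follow from Lemmas \ref{lem:second} and \ref{lem:cover}, since
$4\ell(2\ell+1)+1\le9\ell^2<10^4m^2$.

The diagonal subgroup of $SL_2(\FF_Q)$ is cyclic of order $Q-1$. Let $C$ be its subgroup of order
$N=1+q+\cdots+q^{m-1}$. By the choice of $m$, the number $N$ is congruent to $1$ modulo each of $q-1$, $q$, and
$q+1$. By (T2), the stabilizer in $SL_2(\FF_Q)$ of a vertex of $X$ has order $q(q^2-1)$ or $(q-1)q^{j+1}$, which
is coprime to $N$. So $C$ acts freely on $V(X)$. It preserves $S$, and hence the action extends to a free action
on $V(G)$ that preserves the two sides of the bipartition. Therefore $G\to G/C$ is a covering with $N$ sheets.
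\end{proof}

For fixed $q$, the order of $G$ is $n=\Theta(N^3)$. So the margin in Theorem \ref{thm:main} is also of order
$1/\log^2n$. Both parts of Theorem \ref{thm:uniform} are now seen to be sharp, apart from the values of the
absolute constants.

\begin{corollary}
\label{cor:main}
Let $\Delta\ge6$.

{\rm (a)} For every large enough real number $N$, there is a graph $G$ of maximum degree at most $\Delta$, with
an equitable partition of thickness at least $N$ and degree matrix $D$, such that
$$\l_2(G)<\bigl(1-10^{-6}/\log_\Delta^2N\bigr)\,\rho(T_D).$$

{\rm (b)} For every small enough $\eps>0$, there is such a graph of thickness at least
$\Delta^{10^{-3}/\sqrt\eps}$ that has only one eigenvalue greater than or equal to $(1-\eps)\rho(T_D)$.
\end{corollary}

\begin{proof}
(a) Let $q$ be the largest power of $2$ with $3q\le\Delta$. Then $\Delta<6q\le q^4$. Let $m$ be the least integer
with $m\equiv1\pmod{2q-2}$ and $q^{m-1}\ge N$. For large $N$ we have $m\le\log_qN+2q\le5\log_\Delta N$. Apply
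Theorem \ref{thm:main}, and take the partition into fibers.

(b) Apply (a) with $N=\Delta^{10^{-3}/\sqrt\eps}$.
\end{proof}

\section{Negative eigenvalues and fixed degree matrices}

Mohar \cite[Theorem 7.2]{Mo} proved a version of Theorem \ref{thm:GCM} for the negative eigenvalues of graphs of
large odd girth, without an estimate of the required odd girth or of the proportion. Our results give both, and
the estimate of the proportion is again optimal.

\begin{theorem}
\label{thm:negative}
Let $G$ be as in Theorem \ref{thm:uniform}, and let $0<\eps<1$. If $G$ has no odd cycle of length less than
$5/\sqrt\eps$, then more than $N\Delta^{-5/\sqrt\eps}$ of its eigenvalues are at most $-(1-\eps)\rho(T_D)$. For
$\Delta\ge6$ and small $\eps$, the constant $5$ in the exponent cannot be replaced by $10^{-3}$, even for bipartite
graphs.
\end{theorem}

\begin{proof}
In the proof of Theorem \ref{thm:uniform} we have $2r+1<5/\sqrt\eps$. So the $r$-balls used there are bipartite,
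and their spectra are symmetric. Interlacing at the lower end of the spectrum proves the first claim. The second
one holds because the graphs in Corollary \ref{cor:main}(b) are bipartite.
\end{proof}

All but $O(n^{2/3})$ vertices of $G(q,m)$ have degree $q+1$. The exceptional vertices are essential, however.
Our margin comes from raising $\rho(T)$, and the construction does not move the eigenvalues of the cusp forms.
The following problem, which includes the case of regular graphs, is therefore left open.

\begin{problem}
Is there a single degree matrix $D$ for which there are graphs $G$ of arbitrarily large order $n$, with degree
matrix $D$, such that $\l_2(G)\le\rho(T_D)-n^{-o(1)}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, Eigenvalues and expanders, Combinatorica 6 (1986) 83--96.

\bibitem{APW} C. Arends, C. Peterson, T. Weich, Resonances on geometrically finite graphs, arXiv:2603.26443.

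\bibitem{Ci} S. M. Cioab\u a, Eigenvalues of graphs and a simple proof of a theorem of Greenberg,
Linear Algebra Appl. 416 (2006) 776--782.

\bibitem{Dr} V. G. Drinfeld, The proof of Petersson's conjecture for $GL(2)$ over a global field of
characteristic $p$, Funct. Anal. Appl. 22 (1988) 28--43.

\bibitem{Fr} J. Friedman, Some geometric aspects of graphs and their eigenfunctions,
Duke Math. J. 69 (1993) 487--525.

\bibitem{Gr} Y. Greenberg, On the spectrum of graphs and their universal covering, Ph.D. thesis,
Hebrew University of Jerusalem, 1995.

\bibitem{HPS} C. Hall, D. Puder, W. F. Sawin, Ramanujan coverings of graphs, Adv. Math. 323 (2018) 367--410.

\bibitem{HLW} S. Hoory, N. Linial, A. Wigderson, Expander graphs and their applications,
Bull. Amer. Math. Soc. 43 (2006) 439--561.

\bibitem{HMY} J. Huang, T. McKenzie, H.-T. Yau, Ramanujan property and edge universality of random regular
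graphs, arXiv:2412.20263.

\bibitem{Ji} Z. Jiang, On spectral radii of unraveled balls, J. Combin. Theory Ser. B 136 (2019) 72--80.

\bibitem{Li} W.-C. W. Li, Eisenstein series and decomposition theory over function fields,
Math. Ann. 240 (1979) 115--139.

\bibitem{LPS} A. Lubotzky, R. Phillips, P. Sarnak, Ramanujan graphs, Combinatorica 8 (1988) 261--277.

\bibitem{MSS} A. W. Marcus, D. A. Spielman, N. Srivastava, Interlacing families I: Bipartite Ramanujan graphs
of all degrees, Ann. of Math. 182 (2015) 307--325.

\bibitem{Ma} G. A. Margulis, Explicit group-theoretic constructions of combinatorial schemes and their
applications in the construction of expanders and concentrators, Problems Inform. Transmission 24 (1988) 39--46.

\bibitem{Mo} B. Mohar, A strengthening and a multipartite generalization of the Alon-Boppana-Serre theorem,
Proc. Amer. Math. Soc. 138 (2010) 3899--3909; arXiv:1002.1084.

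\bibitem{Morg} M. Morgenstern, Ramanujan diagrams, SIAM J. Discrete Math. 7 (1994) 560--570.

\bibitem{Na} H. Nagoshi, On arithmetic infinite graphs, Proc. Japan Acad. Ser. A 76 (2000) 22--25.

\bibitem{Ni} A. Nilli, Tight estimates for eigenvalues of regular graphs, Electron. J. Combin. 11 (2004) N9.

\bibitem{Pa} M. Papikian, Graph Laplacians, component groups and Drinfeld modular curves, arXiv:1505.06860.

\bibitem{PS} A. Polyanskii, R. Sadykov, Alon-Boppana-type bounds for weighted graphs, arXiv:2305.07560.

\bibitem{Ro} M. Rosen, Number Theory in Function Fields, Springer, 2002.

\bibitem{Trees} J.-P. Serre, Trees, Springer, 1980.

\bibitem{Se} J.-P. Serre, R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$,
J. Amer. Math. Soc. 10 (1997) 75--102.

\bibitem{WZ} Y. Wang, X.-D. Zhang, On weighted spectral radius of unraveled balls and normalized Laplacian
eigenvalues, arXiv:2209.10883.

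\end{thebibliography}

\end{document}
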